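\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1)}\ }
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sa}{\mathcal{S}_{\ast}}
\newcommand{\CA}{\mathcal{C}_{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\MA}{M_{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
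\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\mapa}{\operatorname{map}_{\ast}}
\newcommand{\CWA}{\operatorname{CW}_{A}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\op}{^{\operatorname{op}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Recognizing mapping spaces in finitely many stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P60; secondary 55P48, 55Q35, 18N60}
\keywords{Mapping spaces, mapping algebras, cellular spaces, complexity}

\begin{abstract}
Badzioch, Blanc and Dorabia{\l}a showed how to recognize a mapping space $\mapa(A,Y)$, and recover $\CWA Y$ from it, using colimits built from $A$ in infinitely many stages. We determine all finite connected complexes $A$ for which finitely many stages suffice. This happens exactly when $A$ is acyclic, or its first non-zero reduced homology group $H_n(A)$ is infinite, or $A$ is simply connected and some non-zero class in $H^{n+1}(A;\bQ)$ has square zero. We also show that $A$-cells of bounded dimension suffice exactly when $A$ has no $p$-localization of finite chromatic type greater than one.
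\end{abstract}

\maketitle

\section*{Introduction}

A pointed mapping space $X=\mapa(A,Y)$ sees no more of its target than the $A$-cellular approximation $\CWA Y$ (cf.\ \cite[\S 2]{DF}). For fixed $A$ there are thus two problems:
\begin{enumerate}
\item[(a)] \emph{Recognition:} find a structure on a space $X$ which forces it to be of this form.
\item[(b)] \emph{Recovery:} rebuild $\CWA Y$ from that structure.
\end{enumerate}

For spheres both are solved by loop space machines (see \cite{Sta,May}), and localized spheres are treated in \cite{Sar}. These solutions use only operations $X^r\to X$, which are rarely enough. Following \cite{BD}, Bittner showed in \cite{Bi2} that a finite complex whose mapping spaces are detected by an algebraic theory has the homology of a wedge of spheres of a single dimension.

Badzioch, Blanc and Dorabia{\l}a treated general $A$ in \cite[Theorems A and B]{BBD}. Extending the mapping algebras of \cite{BB}, they let the maps between iterated colimits of $A$ act on the corresponding limits of $X$. Their family of colimits depends on the size of $X$, and is produced in infinitely many stages even when $A$ is finite. Blanc and Chorny later gave a recognition principle using all $A$-cellular spaces \cite[\S 6]{BC}. When $A$ is finite, the finite complexes built from $A$ suffice for formal reasons (see \cite[5.3.5.11 and 5.5.1.9]{HTT}). None of these results bounds the number of stages or the dimension of the $A$-cells. Here we decide, for every finite connected complex, whether such bounds can be imposed.

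\begin{para}{Summary of results}
A mapping algebra of \emph{height} $k$ records the action of the complexes obtained from finite wedges of suspensions of $A$ by $k$ rounds of pushouts and retracts. One of \emph{dimension} $e$ records the action of the finite complexes with $A$-cells of dimension at most $e$ (see Section \ref{cma}). Neither family depends on $X$.

The \emph{$A$-complexity} $\kappa_A(Y)$ of \cite{CDI} is the number of rounds of arbitrary pointed homotopy colimits and retracts needed to build $\CWA Y$ from retracts of wedges of copies of $A$.

\begin{thma}
Let $A$ be a finite connected pointed complex. If $A$ is not acyclic, let $n$ be the least integer with $\tH_n(A)\neq0$. The following are equivalent:
\begin{enumerate}
\item[(a)] For some finite $k$, the mapping algebra functor is an equivalence from the homotopy theory of $A$-cellular spaces to that of $A$-mapping algebras of height $k$.
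\item[(b)] For some finite $k$, the height $k$ mapping algebra of any space $Y$ determines the homotopy type of $\CWA Y$.
\item[(c)] There is an integer which bounds $\kappa_A(Y)$ for all $Y$.
\item[(d)] One of the following holds:
\begin{enumerate}
\item[(i)] $A$ is acyclic;
\item[(ii)] $H_n(A)$ is infinite;
\item[(iii)] $A$ is simply connected, and $\xi^2=0$ for some non-zero class $\xi\in H^{n+1}(A;\bQ)$.
\end{enumerate}
\end{enumerate}
\end{thma}
\noindent See Theorems \ref{theight} and \ref{tnoheight} below.

\medskip
In case (d), any space $X$ underlying an algebra $\fX$ of sufficiently large finite height is thus weakly equivalent to $\mapa(A,L\fX)$. The target $L\fX$ is a single homotopy colimit, so no transfinite recovery procedure is needed.

Condition (c) was known for spheres and localized spheres \cite{CDI,Bi1}. It was known to fail for $A=M(\bZ/p,n)$, where $M(\bZ/p^\infty,n+1)$ has complexity $\omega$ by \cite[Proposition 9.3]{CDI}; that example is the model for our lower bounds. For countable bounds on complexity, see \cite{IS}.

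Bounding the dimension is possible for a larger class of complexes:

\begin{thmb}
For a finite connected pointed complex $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] For some finite $e$, the mapping algebra functor is an equivalence from the homotopy theory of $A$-cellular spaces to that of $A$-mapping algebras of dimension $e$.
\item[(b)] For some finite $e$, the dimension $e$ mapping algebra of any space $Y$ determines the homotopy type of $\CWA Y$.
\item[(c)] For each prime $p$, if $\tH_\ast(A;\bZ/p)\neq0$ then $\tK^\ast(A;\bZ/p)\neq0$, where $K$ is complex $K$-theory.
\end{enumerate}
\end{thmb}
\noindent See Theorems \ref{tdim} and \ref{tnodim} below.
\end{para}

\begin{example}
Finite height suffices for tori, complex projective spaces, products of spheres, the groups $SU(r)$, and homology spheres. For the Moore spaces $M(\bZ/p,n)$ and for $\mathbb{R}P^r$ ($r\geq2$), finite dimension suffices but finite height does not. For the cofibre of an Adams self-map of a Moore space, neither does. The two complexes
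\[
M(\bZ/p,3)\vee(\mathbb{H}P^2\#\overline{\mathbb{H}P^2})\qquad\text{and}\qquad M(\bZ/p,3)\vee(\mathbb{H}P^2\#\mathbb{H}P^2)
\]
have the same homology groups, but finite height suffices only for the first.
\end{example}

\begin{remark}
Unlike \cite{BBD}, we work only with spaces, and only with finite $A$. Our bounds depend on $A$ and are not explicit, since they use the thick subcategory theorem. In the excluded cases we prove that recovery fails at every finite level. We do not decide whether there are also non-realizable algebras at every finite level.
\end{remark}

\begin{para}{Notation and conventions}
We work in the $\infty$-categories $\Ss$ and $\Sa$ of spaces and pointed spaces, so all limits, colimits and fibres are homotopy ones. Presheaves on $\Theta$ form the $\infty$-category $\PP(\Theta)$. They are homotopy coherent, so our algebras correspond to the lax algebras of \cite{BBD}; they may be rigidified to simplicial functors by \cite[4.2.4.4]{HTT}.

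A map is \emph{$q$-connected} if its fibres are $(q-1)$-connected. We write $\tau_{\leq q}$ for Postnikov sections, $F\langle q\rangle$ for the $q$-connected cover of $F$, and $B\rtimes K:=B\wedge K_+$. If $W\to Y$ has fibre $F$, then $\pi_1W$ acts on $\pi_jF\cong\pi_{j+1}(Y,W)$. Homology is integral unless otherwise stated. We often use that the Hurewicz map of an $(r-1)$-connected space, $r\geq2$, is onto in degree $r+1$.
\end{para}

\begin{para}{Assumptions}
Throughout, $A$ is a finite CW complex with one vertex, of dimension at most $a\geq1$. The integer $n$ is as in Theorem A, with $n=\infty$ if $A$ is acyclic. We write $\MA:=\mapa(A,-)$.

The category $\CA$ of \emph{cellular} spaces is the closure of $A$ under colimits in $\Sa$, and $\CWA$ is right adjoint to its inclusion. A map $f$ in $\CA$ is an equivalence if $\MA f$ is one.
\end{para}

\section{Mapping algebras}\label{cma}

We begin with the two ways of bounding the structure on a mapping space.

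\begin{defn}
Let $\F_0\subset\Sa$ be the full subcategory of finite wedges of the spaces $\Sigma^iA$ ($i\geq0$). Let $\F_{k+1}$ consist of the retracts of pushouts of diagrams $B_1\leftarrow B_0\to B_2$ in $\F_k$. These categories increase with $k$, consist of compact spaces, and are closed under finite wedges and suspension. Their union is denoted by $\F_\omega$.

For $k\geq1$, an \emph{$A$-mapping algebra of height $k$} is a functor $\fX:\F_k\op\to\Ss$, written $B\mapsto\fX\{B\}$, such that $\fX\{\ast\}$ is contractible and the pushout square of each diagram in $\F_{k-1}$ is taken to a pullback.
\end{defn}

\begin{defn}
The \emph{$A$-cell of dimension $j\geq0$} is the inclusion
\[
c_j:A\rtimes S^{j-1}\to A\rtimes D^j\simeq A\qquad(S^{-1}=\emptyset),
\]
and \emph{attaching} it means taking a pushout along $c_j$. Let $\D_e\subset\F_\omega$ be the full subcategory of spaces obtained from $\ast$ by attaching finitely many $A$-cells of dimension $\leq e$. It contains $A\rtimes S^{j-1}$ for $j\leq e$, and its objects are equivalent to finite complexes of dimension $\leq a+e$.

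An \emph{$A$-mapping algebra of dimension $e$} is a functor $\fX:\D_e\op\to\Ss$ such that $\fX\{\ast\}$ is contractible and each square attaching an $A$-cell of dimension $\leq e$ to an object of $\D_e$ is taken to a pullback.
\end{defn}

\begin{remark}\label{rdetect}
In both cases $\fX\{A\}$ is the underlying space of $\fX$. By induction on the construction of the objects, a map of algebras which is an equivalence at $A$ is an equivalence. Similarly, an algebra of dimension $e$ takes finite wedges to products and satisfies $\fX\{A\rtimes S^{j-1}\}\simeq\map(S^{j-1},\fX\{A\})$ for $j\leq e$.
\end{remark}

\begin{para}{Realization}\label{sreal}
Let $\Theta$ be $\F_k$ or $\D_e$. The \emph{mapping algebra functor} $\fM=\fM_\Theta:\Sa\to\PP(\Theta)$ is given by $(\fM Y)\{B\}=\mapa(B,Y)$. It takes values in algebras and preserves filtered colimits. Its left adjoint
\[
L\fX\ :=\ \colim_{B\in\Theta,\ x\in\fX\{B\}}B
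\]
takes values in $\CA$.

Let $\Theta^+\subset\CA$ consist of the filtered colimits of objects of $\Theta$. By \cite[5.3.5.11]{HTT}, $\fM$ and $L$ identify $\Theta^+$ with $\Ind(\Theta)$, and $\Theta^+$ is closed under filtered colimits.
\end{para}

The following invariant governs the height.

\begin{defn}
When $H_nA$ is finite, we denote its exponent by $h\geq2$. For cellular $Y$ we then let $Q(Y)$ be the quotient of $H_{n+1}Y$ by the images of $H_{n+1}A$ under all maps $A\to Y$.
\end{defn}

\begin{lemma}\label{lhom}
Let $Y$ be cellular.
\begin{enumerate}
\item[(a)] $Y$ is connected, and $\tH_iY=0$ for $i<n$. The groups $\pi_1Y$ and (if $n<\infty$) $H_nY$ are generated by images of $\pi_1A$ and $H_nA$, respectively.
\item[(b)] If $H_nA$ is finite, each element of $Q(Y)$ is annihilated by a power of $h$.
\item[(c)] If $H_nA$ is finite, and $Y$ is a retract of a colimit of cellular spaces $B$ with $h^sQ(B)=0$, then $h^{s+1}Q(Y)=0$. In particular, $h^{k+1}Q=0$ on $\F_k$.
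\end{enumerate}
\end{lemma}

\begin{proof}
After a cofinal change of indexing category, any pointed colimit is the realization of a simplicial space $Y_\bullet$ whose terms are wedges of spaces in the diagram. If these satisfy (a), then so does $|Y_\bullet|$, by van Kampen's theorem and the spectral sequence $E^1_{s,t}=\tH_tY_s\Rightarrow\tH_{s+t}|Y_\bullet|$. This proves (a).

The cokernel of $H_{n+1}Y_0\to H_{n+1}|Y_\bullet|$ is a subquotient of $H_nY_1$, so it is annihilated by $h$. This gives (b) and (c). For the last assertion, note that objects of $\F_0$ are colimits of wedges of copies of $A$, on which $Q$ vanishes.
\end{proof}

\section{Realizing mapping algebras}\label{creal}

As in \cite{Sto,BB}, we realize an algebra by means of a simplicial resolution. The difficulty is that $\MA$ need not commute with geometric realization. We get around this by enlarging the resolution until its low Postnikov sections are constant.

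\begin{lemma}\label{lcomm}
Let $Y_\bullet$ be a simplicial pointed connected space, all of whose structure maps are $a$-connected. Then $|\MA Y_\bullet|\to\MA|Y_\bullet|$ is an equivalence.
\end{lemma}

\begin{proof}
The simplicial space $\tau_{\leq a-1}Y_\bullet$ is constant, say with value $P$, and the fibres of $Y_s\to P$ are $(a-1)$-connected. Fix $g:A\to P$. For a pointed subcomplex $K\subseteq A$, let $\Gamma(K;Y_s)$ be the space of pointed lifts of $g|_K$ to $Y_s$. Colimits of spaces are stable under base change, so it suffices to prove that $|\Gamma(K;Y_\bullet)|\simeq\Gamma(K;|Y_\bullet|)$ for all $K$.

If $K'=K\cup e^i$, and $\Phi_s$ is the fibre of $Y_s\to P$ over the image of the centre of $e^i$, then
\[
\Gamma(K';Y_s)\ \simeq\ \Gamma(K;Y_s)\times_{\map(S^{i-1},\Phi_s)}\Phi_s .
\]
The base of this pullback is connected, since $i\leq a$. Realization preserves pullbacks over degreewise connected bases \cite[Theorem B.4]{BF}. The same fact gives $|\map(S^{i-1},\Phi_\bullet)|\simeq\map(S^{i-1},|\Phi_\bullet|)$, by induction on $i\leq a$. Since $|\Phi_\bullet|$ is the corresponding fibre of $|Y_\bullet|\to P$, the claim follows by induction on the cells of $K$.
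\end{proof}

\begin{defn}
An integer $e\geq0$ is a \emph{Whitehead bound} for $A$ if every map $f$ of cellular spaces for which $\MA f$ is $e$-connected is itself $a$-connected.
\end{defn}

\begin{thm}\label{treal}
If $e$ is a Whitehead bound for $A$, then $\fM$ is an equivalence from $\CA$ to the category $\cA$ of $A$-mapping algebras of dimension $e+1$, with inverse $L$.
\end{thm}

\begin{proof}
Write $\D:=\D_{e+1}$. In this proof, all $A$-cells have dimension $\leq e+1$. The category $\cA$ consists of the objects of $\PP(\D)$ which are local for a set of maps, so it is cocomplete. It is closed under filtered colimits in $\PP(\D)$.

\step{a} Suppose $W'$ is obtained from $W\in\D^+$ by attaching a set of $A$-cells. We claim that $W'\in\D^+$, and that $\fM W'$ is the pushout in $\cA$ of $\fM W$ along the coproduct of the corresponding maps $\fM c_j$.

For one cell and $W\in\D$, this is the definition of an algebra together with the Yoneda lemma. For one cell and $W\in\D^+$, the attaching map factors through a term of a filtered diagram in $\D$ with colimit $W$, and we pass to the colimit. In general, take the filtered colimit over finite sets of cells.

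\step{b} Let $\fX\in\cA$. Since $\fX$ takes finite wedges to products, \cite[5.5.8.14]{HTT} provides a simplicial object $W_\bullet$ in $\D^+$ with $\fX\simeq|\fM W_\bullet|$ in $\PP(\D)$.

Consider all homotopy classes of commutative squares
\[
\begin{array}{ccc}
S^{j-1}&\longrightarrow&\MA W_s\\
\big\downarrow&&\big\downarrow\\
D^j&\longrightarrow&\fX\{A\}
\end{array}
\qquad(s\geq0,\ \ 0\leq j\leq e+1).
\]
By Remark \ref{rdetect}, such a square is a map from $\fM c_j$ to $\fM W_s\to\fX$. For each of them, attach to $W_\bullet$ the free simplicial map generated by $c_j$ in degree $s$. In degree $t$ this attaches one $A$-cell for each map $[t]\to[s]$. By (a), the resulting simplicial object lies in $\D^+$, and the augmentation to $\fX$ extends over its image under $\fM$. All the given squares have now acquired diagonal fillers.

Repeat this countably many times and take the colimit. We obtain a map $W_\bullet\to W'_\bullet$ in $\D^+$, and a compatible augmentation $\fM W'_\bullet\to\fX$. By compactness, each map $\MA W'_s\to\fX\{A\}$ is $(e+1)$-connected.

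\step{c} It follows that $\MA$ takes each structure map of $W'_\bullet$ to an $e$-connected map. These structure maps are therefore $a$-connected.

Let $\fX':=|\fM W'_\bullet|$, formed in $\PP(\D)$. Then $L\fX'\simeq|W'_\bullet|$, and the value at $A$ of the unit $\fX'\to\fM L\fX'$ is the map $|\MA W'_\bullet|\to\MA|W'_\bullet|$. This is an equivalence by Lemma \ref{lcomm}.

By construction $\fX$ is a retract of $\fX'$. Hence the unit $\fX\to\fM L\fX$ is also an equivalence at $A$, and so it is an equivalence by Remark \ref{rdetect}. Finally, for $Y\in\CA$ the triangle identity shows that $\MA$ takes the counit $L\fM Y\to Y$ to an equivalence. Thus the counit is an equivalence.
\end{proof}

\begin{prop}\label{penlarge}
Suppose $\fM_{\D_e}$ is an equivalence from $\CA$ to algebras of dimension $e$, and $\D_e\subseteq\F_{k-1}$. Then $\fM_{\F_k}$ is an equivalence from $\CA$ to algebras of height $k$.
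\end{prop}

\begin{proof}
Let $\rho:\PP(\F_k)\to\PP(\D_e)$ be restriction, and $\rho_\ast$ its fully faithful right adjoint. For $Y\in\CA$ and $B\in\F_k$ we have
\[
(\rho_\ast\fM_{\D_e}Y)\{B\}\ \simeq\ \map(\fM_{\D_e}B,\fM_{\D_e}Y)\ \simeq\ \mapa(B,Y).
\]
So $\fM_{\F_k}\simeq\rho_\ast\fM_{\D_e}$ on $\CA$, and this functor is fully faithful.

If $\fX$ is an algebra of height $k$, then $\rho\fX$ is an algebra of dimension $e$, so $\rho\fX\simeq\fM_{\D_e}Y$ for some $Y\in\CA$. The unit $\fX\to\rho_\ast\rho\fX\simeq\fM_{\F_k}Y$ is an equivalence at $A$, and hence an equivalence.
\end{proof}

\section{A Whitehead theorem}\label{cwh}

In this section we assume condition (c) of Theorem B, and produce a Whitehead bound. The use of the thick subcategory theorem to compare spaces built from finite complexes is due to Bousfield \cite{Bo}.

\begin{para}{Test spaces}
If $\tH_\ast(A;\bQ)\neq0$, let $N:=0$. Otherwise, let $N$ be the product of the finitely many primes $p$ with $\tH_\ast(A;\bZ/p)\neq0$. In either case $\tH^\ast(A;V)=0$ for every abelian group $V$ on which $N$ acts bijectively.

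For $i\geq2$ let $T_i:=S^i\cup_Ne^{i+1}$. Then $[T_i,F]=0$ if and only if $N$ acts injectively on $\pi_iF$ and surjectively on $\pi_{i+1}F$.
\end{para}

\begin{lemma}\label{lthick}
There is an $m\geq2$ such that $T_i\in\F_\omega$ for all $i\geq m$. If $N=0$, then $S^i\in\F_\omega$ for all $i\geq m$.
\end{lemma}

\begin{proof}
Stable maps and homotopies between finite complexes are realized after enough suspensions. So the finite complexes having some suspension in $\F_\omega$ determine a thick subcategory $\mathcal{T}$ of finite spectra, which contains $\Sigma^\infty A$.

Suppose $\tH_\ast(A;\bZ/p)\neq0$. Then $\Sigma^\infty A\wedge\mathbb{S}/p\in\mathcal{T}$ is a finite $p$-torsion spectrum with non-zero $K(1)$-homology. By the thick subcategory theorem \cite[Theorem 7]{HS}, $\mathcal{T}$ contains the Moore spectrum $\mathbb{S}/p$. This settles the case $N\neq0$.

If $N=0$, the argument applies to every prime, so $\mathcal{T}$ contains all finite torsion spectra. There is a rational equivalence from a non-trivial finite wedge of spheres to $\Sigma^\infty A$. Its cofibre is torsion, so $\mathbb{S}\in\mathcal{T}$.
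\end{proof}

The next lemma controls the fundamental group. It holds for every $A$.

\begin{lemma}\label{laction}
Let $f:W\to Y$ have fibre $F$, let $g:A\to W$ be a map, and let $x\in\pi_jF$, $j\geq1$. Then $f$ factors through a space $W'$ obtained by attaching one $A$-cell of dimension $j$ to $W$, such that:
\begin{enumerate}
\item[(a)] $W\to W'$ is $j$-connected;
\item[(b)] if $F'$ is the fibre of $W'\to Y$, the image of $x$ in $\pi_jF'$ is fixed by $g_\ast\pi_1A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $x$ by a map $S^j\to W$ with a nullhomotopy in $Y$. Together with $g$, this gives a map $A\vee S^j\to W$ whose composite with $f$ extends to $A\times S^j\to A\xrightarrow{fg}Y$. Let $W':=W\cup_{A\vee S^j}(A\times S^j)$.

The space $A\times S^j$ is obtained from $A\vee S^j$ by gluing on $A\times D^j$ along $A\times S^{j-1}\cup\ast\times D^j$. Collapsing $\ast\times D^j$ identifies this last inclusion with $c_j$. The pair $(A\times S^j,A\vee S^j)$ is $j$-connected, which gives (a). The image of $x$ comes from the fibre of the projection $A\times S^j\to A$, on whose homotopy groups $\pi_1A$ acts trivially. This gives (b).
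\end{proof}

\begin{thm}\label{tdim}
If $A$ satisfies condition \textup{(c)} of Theorem B, it has a Whitehead bound. Hence $\fM$ is an equivalence from $\CA$ to $A$-mapping algebras of dimension $e$, for all sufficiently large $e$.
\end{thm}

\begin{proof}
Take $m$ as in Lemma \ref{lthick}. Induction on the construction of $T_m\in\F_\omega$ gives an integer $b\geq0$ such that $\mapa(T_m,F)$ is $(s-b)$-connected whenever $\MA F$ is $s$-connected. Put
\[
r:=m+a+1,\qquad e:=r+b+1.
\]
Let $f:W\to Y$ be a map of cellular spaces, with fibre $F$, such that $\MA f$ is $e$-connected. We show that $f$ is $r$-connected. Note that $f$ is onto on $\pi_1$ by Lemma \ref{lhom}, so $F$ is connected.

\step{a} Since $\MA F$ is $(e-1)$-connected, $\mapa(T_m,F)$ is $r$-connected. Thus $N$ acts bijectively on $\pi_iF$ for $m<i\leq r$.

Moreover, $\pi_1W$ acts trivially on $\pi_jF$ for $j\leq r$. Indeed, $f$ has the right lifting property with respect to $c_j$, so the space $W'$ of Lemma \ref{laction} retracts to $W$ over $Y$. Hence $x$ is fixed by $g_\ast\pi_1A$, and these subgroups generate $\pi_1W$.

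\step{b} Enlarge $W$ over $Y$ in two ways. Cone off all maps $T_i\to F$ with $i\geq r$, and attach the cells of Lemma \ref{laction} for all $g$ and all $x\in\pi_jF$ with $j\geq r$. Repeat this countably many times. We obtain a factorization $W\to W''\to Y$, where $W''$ is cellular and $W\to W''$ is $r$-connected.

Let $F''$ be the fibre of $W''\to Y$. By construction, $[T_i,F'']=0$ and $\pi_1W''$ acts trivially on $\pi_iF''$, for all $i\geq r$. Also $\pi_iF''=\pi_iF$ for $i<r$, and $\pi_rF''$ is a quotient of $\pi_rF$. Together with (a), this shows that for \emph{all} $i>m$ the action of $N$ on $\pi_iF''$ is bijective, and that of $\pi_1W''$ is trivial.

\step{c} Take the Moore--Postnikov factorization $W''\to Y'\to Y$, with fibres $F''\langle m\rangle$ and $\tau_{\leq m}F''$. For $i>m$ the coefficient systems $\pi_iF''$ on $Y'$ are constant, and $\tH^\ast(A;\pi_iF'')=0$. So $\MA W''\to\MA Y'$ is an equivalence, by obstruction theory. Therefore the fibres of $\MA W''\to\MA Y$ are $m$-truncated.

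On the other hand, $\MA W\to\MA W''$ is $(r-a)$-connected and $\MA f$ is $e$-connected. Since $e\geq r-a=m+1$, the same fibres are $m$-connected. They are thus contractible, so $W''\to Y$ is an equivalence, and $f$ is $r$-connected.

\medskip
Any integer larger than a Whitehead bound is again one, so the last assertion follows from Theorem \ref{treal}.
\end{proof}

\section{Bounding the height}\label{cheight}

We now assume condition (d) of Theorem A. Then $A$ is either acyclic or has non-zero reduced rational homology, so the results of Section \ref{cwh} apply. It remains to show that bounded dimension implies bounded height.

\begin{prop}\label{pheight}
For each $q$ there is a $k$ such that every finite $A$-cellular complex of dimension $\leq q$ lies in $\F_k$.
\end{prop}

\begin{para}{Layers}\label{slayer}
Let $f:W\to Y$ be a map of cellular spaces, with fibre $F$. To \emph{attach a layer} is to factor $f$ through a pushout $W'$ of $W$ along a wedge of copies of a single map $B\to B'$ in $\F_\omega$. We write $F'$ for the new fibre. A procedure is \emph{bounded} if it attaches finitely many layers, and the sequence of maps $B\to B'$ which it uses is independent of $f$.

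If $W\in\F_k^+$ and $B,B'\in\F_k$, then $W'\in\F_{k+1}^+$. Indeed, we reduce to a finite wedge by a filtered colimit, and then use compactness.

To prove Proposition \ref{pheight}, it therefore suffices to find a bounded procedure turning $\ast\to Y$ into a $q$-connected map $W\to Y$, for all cellular $Y$. For then $W\in\F_k^+$, with $k\geq1$ independent of $Y$. If $Y$ is finite of dimension $\leq q$, it is a retract of $W$, and so of an object of $\F_k$.
\end{para}

\begin{lemma}\label{lcone}
Suppose that $F$ is simply connected, $t\geq2$, and $\tH_iB=0$ for $i<t$. If $W'$ is obtained by coning off a family of maps $B\to F$, then $F\to F'$ is $t$-connected.
\end{lemma}

\begin{proof}
Pulling back along the path fibration of $Y$ shows that $F'$ is obtained from $F$ by attaching copies of $CB\times\Omega Y$ along $B\times\Omega Y$. As $B$ is connected, $F'$ is simply connected. Also $H_i(F',F)=0$ for $i\leq t$.
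\end{proof}

\begin{proof}[Proof of Proposition \ref{pheight}]
We construct the procedure required in \S\ref{slayer}.

\step{a} \emph{Low degrees.} The first layer is $W:=\bigvee_{[A,Y]}A$. By Lemma \ref{lhom}, $f$ is then onto on $\pi_1$ and (if $n<\infty$) on $H_n$. This remains true as layers are added.

Suppose $f$ is $j$-connected, with $1\leq j<n$. Attach the cells of Lemma \ref{laction} for all $g$ and all $x\in\pi_jF$. The maps $\pi_jF\to\pi_jF'$ and $\pi_1W\to\pi_1W'$ are onto, so $\pi_1W'$ acts trivially on $\pi_jF'$. The relative Hurewicz theorem gives $\pi_jF'\cong H_{j+1}(Y,W')$. This group vanishes, because $H_jW'=0$ and $H_{j+1}W'\to H_{j+1}Y$ is onto. Thus the new map is $(j+1)$-connected.

If $A$ is acyclic, this finishes the proof. Otherwise, we may now assume that $F$ is $(n-1)$-connected.

If $n=1$, we are in case (ii). There is then a map $A\to S^1$ which is onto on $\pi_1$, so $S^1$ is a retract of $A$. All spheres $S^i$ with $i\geq1$ lie in $\F_1$, and we simply cone off $\pi_1F,\dotsc,\pi_qF$ in turn. From now on let $2\leq n<\infty$.

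\step{b} \emph{A descending induction.} For $t\geq n$ consider the statement:
\begin{quote}
$(\ast_t)$ For each $q$ there is a bounded procedure, defined whenever $F$ is $(n-1)$-connected, which leaves $\pi_iF$ unchanged for $i<t$ and makes it zero for $t\leq i\leq q$.
\end{quote}
For large $t$ this holds by Lemma \ref{lthick}, since we can cone off spheres.

Assume $(\ast_{t+1})$, let $V:=\pi_tF$, and let $B=\Sigma^iA$. By \emph{clearing with $B$} we mean the following bounded procedure. First use $(\ast_{t+1})$ to make $\pi_jF$ zero for $t<j\leq a+i$. Every map $B\to K(V,t)$ now lifts to $F\langle t-1\rangle$. So each homomorphism $\phi:H_tB\to V$ is induced by a map $u_\phi:B\to F\langle t-1\rangle$. Then cone off all the maps $u_\phi$.

Clearing with $B=\Sigma^{t-n}A$ leaves $\pi_jF$ unchanged for $j<t$, and replaces $V$ by a quotient, by Lemma \ref{lcone}. In this quotient the image of every $\phi:H_nA\to V$ vanishes. For $t>n$, this is because $H_tB=\pi_tB$. For $t=n$, it is because $\pi_nF'=H_nF'$.

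\step{c} \emph{Case} (ii). Here $H_nA$ maps onto $\bZ$, so the images of the maps $\phi$ cover $V$. Clearing with $\Sigma^{t-n}A$ and then applying $(\ast_{t+1})$ proves $(\ast_t)$. By descending induction we get $(\ast_n)$, which completes the procedure.

\step{d} \emph{Case} (iii). We may assume $H_nA$ is finite, so it has $\bZ/h$ as a direct summand. Clearing with $\Sigma^{t-n}A$ therefore kills all elements of $V$ annihilated by $h$. If $h^sV=0$, then $s$ such clearings kill $V$.

We next show that $(\ast_{t+1})$ implies $(\ast_t)$ for $t\geq n+1$. Clear with $B=\Sigma^{t-n-1}A$, which is $(t-2)$-connected. All cellular spaces are now simply connected, so the pair $(F',F)$ is $(t-1)$-connected, and
\[
\pi_t(F',F)\ \cong\ \pi_t(W',W)\ \cong\ \bigoplus_\phi\pi_{t-1}B\ \cong\ \bigoplus_\phi H_nA .
\]
The boundary map to $\pi_{t-1}F$ is induced by the maps $u_\phi$, so it is zero. Thus $\pi_jF$ is unchanged for $j<t$.

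The group $H_tB=H_{n+1}A$ maps onto $\bZ$, and consists of spherical classes. So $V\to\pi_tF'$ is zero. Hence $\pi_tF'$ embeds in $\pi_t(F',F)$, and is annihilated by $h$. One clearing with $\Sigma^{t-n}A$ kills it, and $(\ast_{t+1})$ then gives $(\ast_t)$. We conclude that $(\ast_{n+1})$ holds.

It remains to kill $\pi_nF\cong H_{n+1}(Y,W)$. Since $\xi^2=0$, the class $\xi$ lifts to a map $A\to S^{n+1}_\bQ$. The target is a telescope of self-maps of $S^{n+1}$. By compactness there is a map $A\to S^{n+1}$ whose image in $H_{n+1}$ is $d\bZ$, for some $d>0$.

As $H_{n+1}Y$ consists of spherical classes, $dQ(Y)=0$. By Lemma \ref{lhom}(b), it follows that $h^dQ(Y)=0$. The exact sequence
\[
Q(Y)\to H_{n+1}(Y,W)\to H_nW
\]
now gives $h^{d+1}\pi_nF=0$, where $d$ depends only on $A$. So $d+1$ clearings with $A$, followed by $(\ast_{n+1})$, complete the procedure.
\end{proof}

\begin{thm}\label{theight}
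Condition \textup{(d)} of Theorem A implies \textup{(a)}, for all sufficiently large $k$. Condition \textup{(a)} implies \textup{(b)} and \textup{(c)}.
\end{thm}

\begin{proof}
Choose $e$ by Theorem \ref{tdim}. By Proposition \ref{pheight}, $\D_e\subseteq\F_{k-1}$ for all large $k$, so Proposition \ref{penlarge} gives (a).

If (a) holds, then $\CWA Y\simeq L\fM Y$ for every $Y$, which gives (b). This is a colimit of objects of $\F_k$, each of complexity $\leq k+1$. Hence $\kappa_A(Y)\leq k+2$.
\end{proof}

\section{Spaces with equivalent mapping algebras}\label{cneg}

To prove the converses, we construct inequivalent cellular spaces which the bounded structures do not distinguish.

\begin{para}{Cellularity criteria}\label{sfacts}
Say that a connected space is \emph{killed} if its $\Sigma A$-nullification $P_{\Sigma A}$ is contractible. We use four known facts.
\begin{enumerate}
\item[(1)] For a map $B\to Z$ of pointed connected spaces, the fibre of $Z\to Z/B$ is $B$-cellular. This is \cite[Theorem 9.1]{Ch1}, applied to the map of diagrams $(B=B\to Z)\to(\ast\leftarrow B\to Z)$.
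\item[(2)] If $Z\to C$ has $A$-cellular fibre and is trivial on $[A,-]$, then $\CWA Z$ is the fibre of $Z\to P_{\Sigma A}C$ \cite[Theorem 20.3]{Ch2}.
\item[(3)] Killed spaces include $\Sigma A$, and are closed under pointed colimits and retracts. In a fibration of connected spaces with killed fibre, the total space is killed if and only if the base is (see \cite[\S 4]{Bo} or \cite[\S 1.H]{DF}).
\item[(4)] The infinite symmetric product $SP^\infty B$ of a connected space $B$ is $B$-cellular \cite[\S 4.A]{DF}.
\end{enumerate}
\end{para}

\begin{lemma}\label{lcell}
Suppose $H_iA$ has an element of prime order $p$. Let $W\to Z$ be a map from a cellular space to a connected space, whose cofibre $C$ is $i$-connected with $p$-power torsion reduced homology. If $C$ has finitely many non-zero homotopy groups, or if $\tH_\ast(A;\bQ)\neq0$, then $Z$ is cellular.
\end{lemma}

\begin{proof}
By (4) and the Dold--Thom theorem, $K(\bZ/p^b,i+1)$ is killed for some $b\geq1$. The fibration
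\[
K(\bZ/p^b,i+1)\xrightarrow{\,p\,}K(\bZ/p^b,i+1)\to K(\bZ/p,i+1)\times K(\bZ/p,i+2)
\]
shows that $K(\bZ/p,i+1)$ is killed. Using path fibrations, extensions and filtered colimits, so is $K(V,t)$ for every $p$-power torsion group $V$ and every $t>i$. Thus all Postnikov sections of $C$ are killed. If $\tH_\ast(A;\bQ)\neq0$, then all sufficiently highly connected spaces are killed, by Lemma \ref{lthick}. In either case $C$ is killed.

Now add copies of $A$ to $W$ so that $[A,W]\to[A,Z]$ is onto. The new cofibre $C'$ lies in a cofibre sequence $C\to C'\to\bigvee\Sigma A$. Mapping this into $\Sigma A$-null spaces shows that $C'$ is killed. By (1) and (2), $\CWA Z\simeq Z$.
\end{proof}

\begin{lemma}\label{ltwins}
Let $\Theta$ be $\F_k$ or $\D_e$, let $Z$ be cellular, and put $Z':=L\fM Z$. There are cellular spaces $Z_1$ and $Z_2$ with $\fM Z_1\simeq\fM Z_2$, such that:
\begin{enumerate}
\item[(a)] $Z$ is a retract of $Z_2$;
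\item[(b)] $Z_1$ is $Z'$-cellular;
\item[(c)] if $H_nA$ is finite and $h^sQ(Z')=0$, then $h^{s+1}Q(Z_1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the cofibre of the counit $Z'\to Z$. The counit is onto on $[A,-]$, and hence on $\pi_1$, so $C$ is simply connected. Let $Z_1$ be the fibre of $Z\to C$, and let $Z_2:=\CWA(Z\times\Omega C)$. Then (a) is clear, and (b) is \S\ref{sfacts}(1).

The map $\fM Z\to\fM C$ is adjoint to the null map $Z'\to C$, so it is null. Since $\fM$ preserves limits, $\fM Z_1\simeq\fM Z\times\fM\Omega C\simeq\fM Z_2$.

For (c), pull back the pushout square defining $C$ along the path fibration of $C$. This shows that the pushout of $Z_1\leftarrow Z'\times\Omega C\to\Omega C$ is contractible. The Mayer--Vietoris sequence and the K\"unneth theorem give
\[
H_{n+1}Z_1\ \cong\ H_{n+1}Z'\ \oplus\ (H_nZ'\otimes H_1\Omega C).
\]
The first summand is included by a map $Z'\to Z_1$, and the second is annihilated by $h$.
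\end{proof}

\begin{thm}\label{tnodim}
If condition \textup{(c)} of Theorem B fails, then for every $e$ there are inequivalent cellular spaces with equivalent mapping algebras of dimension $e$.
\end{thm}

\begin{proof}
Choose $p$ with $\tH_\ast(A;\bZ/p)\neq0$ and $\tK^\ast(A;\bZ/p)=0$. Then $A$ is rationally acyclic, so some $H_iA$ has an element of order $p$. Choose an even $t>i$, and put
\[
Y:=\Omega^\infty\tau_{\leq t+a+e}(KU/p),\qquad Z:=\CWA Y .
\]
By Lemma \ref{lcell} with $W=\ast$, the space $Y\langle t-1\rangle$ is cellular. Its map to $Y$ therefore factors through $Z$, and so $\pi_tZ\neq0$.

Each $B\in\D_e$ is $KU/p$-acyclic of dimension $\leq a+e$. Hence
\[
\pi_s\mapa(B,Z)\ \cong\ [\Sigma^{s-1}\Sigma^\infty B,\ \tau_{>t+a+e}(KU/p)]\ =\ 0\qquad(0\leq s\leq t).
\]
So $\fM Z$ is objectwise $t$-connected. For every $t$-truncated pointed space $U$ we then have
\[
\mapa(L\fM Z,U)\simeq\map(\fM Z,\fM U)\simeq\map(\fM\ast,\fM U)\simeq\ast .
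\]
Thus $Z'=L\fM Z$ is $t$-connected. In Lemma \ref{ltwins}, $Z_1$ is therefore $t$-connected, while $Z_2$ is not.
\end{proof}

This proves that (b) implies (c) in Theorem B. Since (a) implies (b), and (c) implies (a) by Theorem \ref{tdim}, Theorem B follows. For Theorem A we need spaces on which $Q$ is large.

\begin{prop}\label{plarge}
If condition \textup{(d)} of Theorem A fails, then for every $s$ there is a cellular space $Z$ with $h^sQ(Z)\neq0$.
\end{prop}

\begin{proof}
Here $n<\infty$ and $H_nA$ is finite. Fix a prime $p$ dividing $h$, and let $R:=\bZ/p^j$ with $j$ large.

\step{a} \emph{Suppose $H_{n+1}A$ is finite.} The space $Z:=K(R,n+1)$ is cellular by Lemma \ref{lcell}. The group $Q(Z)$ is cyclic, of order at least $p^j/|H_{n+1}A|$.

\medskip
In the remaining cases $H_{n+1}A$ is infinite, so $\tH_\ast(A;\bQ)\neq0$. We construct a cellular $Z$ and a surjection $\chi:H_{n+1}Z\to R$ such that $\chi f_\ast=0$ for every $f:A\to Z$.

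\step{b} \emph{Suppose $A$ is simply connected.} Then no non-zero class in $H^{n+1}(A;\bQ)$ has square zero. Choose $v\in\pi_{n+1}A$ and $\lambda:H_{n+1}A\to\bZ$ with $\lambda(v)=1$. Let $W$ be a wedge of $l>\dim H^{n+1}(A;\bQ)$ copies of $A$, and let $w\in\pi_{n+1}W$ be the sum of the $l$ copies of $v$. Define $Z$ to be the pushout of
\[
S^{n+1}\xleftarrow{\ p^j\ }S^{n+1}\xrightarrow{\ w\ }W .
\]
Then $Z/W=M(R,n+1)$, so $Z$ is cellular by Lemma \ref{lcell}. The group $H_{n+1}Z$ is generated by $H_{n+1}W$ and a class $u$ with $p^ju=w$. Moreover, $H^\ast(Z;\bQ)\cong H^\ast(W;\bQ)$ as rings.

Let $\lambda_i\in H^{n+1}(Z;\bQ)$ restrict to $\lambda$ on the $i$-th copy of $A$, and to zero on the others. It is integral on $H_{n+1}W$, and $\lambda_i(u)=p^{-j}$. So its reduction modulo $\bZ$ is a surjection $\chi:H_{n+1}Z\to p^{-j}\bZ/\bZ\cong R$ which does not depend on $i$.

Given $f:A\to Z$, the $l$ classes $\xi_i:=f^\ast\lambda_i$ are linearly dependent, and $\xi_i\xi_{i'}=0$ for $i\neq i'$. Some $\xi_i$ is a linear combination of the others, so $\xi_i^2=0$. Hence $\xi_i=0$, and $\chi f_\ast=0$.

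\step{c} \emph{Suppose $\pi_1A\neq1$.} Let $\pi_1A$ be generated by $d$ elements. Let $W$ be a wedge of $l:=2d+2$ copies of $A$, and let $G:=\pi_1W$.

We first check that a subgroup $H\leq G$ of finite index $r$ cannot be generated by $d$ elements. Write $G$ as the fundamental group of a star with $l$ edges, with $\pi_1A$ at the outer vertices and trivial groups elsewhere. The induced graph of groups for $H$ has $lr$ edges and $r$ central vertices. Say it has $\alpha$ outer vertices with trivial group, and $\beta$ with non-trivial group. Each of the former has valence $|\pi_1A|\geq2$, so $\alpha\leq lr/2$.

Now $H$ is the free product of $\beta$ non-trivial groups and a free group of rank $lr-r-\alpha-\beta+1$. By Grushko's theorem, its number of generators is at least
\[
lr-r-\alpha+1\ \geq\ dr+1\ >\ d .
\]

Let $I$ be the disjoint union of the $G$-sets $G/H$, over all subgroups $H$ generated by $d$ elements. All orbits of $I$ are infinite. Let $E$ be the $G$-module of all functions $I\to R$, and let $V:=E/R$ be its quotient by the constants. We need two properties of this module.
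\begin{itemize}
\item The sequence $0\to R\to E\to V\to0$ splits over each such $H$. A splitting is given by evaluation at a point of $I$ fixed by $H$.
\item The coinvariants $E_G$, and so also $V_G$, vanish. Indeed, let $g_1,\dotsc,g_t$ generate $G$. The map $R[I]\to R[I]^t$ with components $g_i-1$ is injective, since the orbits are infinite. As $R$ is self-injective, the dual map $\sum_i(g_i^{-1}-1):E^t\to E$ is onto.
\end{itemize}

Using functorial Eilenberg--Mac Lane spaces and the universal cover $\widetilde W$, define
\[
Z:=\widetilde W\times_GK(V,n),\qquad Z_E:=\widetilde W\times_GK(E,n).
\]
Both are bundles over $W$ with a section. By the Serre spectral sequence, the groups $H_\ast(Z,W)$ and $H_\ast(Z_E,W)$ are $p$-power torsion. They vanish below degree $n$, and in degree $n$ they are $V_G=0$ and $E_G=0$. The group $\pi_1(Z/W)$ is trivial for $n\geq2$, and equals $V_G=0$ for $n=1$. So $Z$ is cellular by Lemma \ref{lcell}.

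The map $Z_E\to Z$ has fibre $K(R,n)$, and $\pi_1Z_E$ acts trivially on $R$. Thus $H_{n+1}(Z,Z_E)\cong R$. Since $H_nZ_E\cong H_nW\cong H_nZ$, the natural map $\chi:H_{n+1}Z\to H_{n+1}(Z,Z_E)$ is onto.

For any $f:A\to Z$, the image of $\pi_1A$ in $G$ is generated by $d$ elements. The map $E\to V$ has a section over this subgroup, so $f$ lifts to $Z_E$. Hence $\chi f_\ast=0$.
\end{proof}

\begin{thm}\label{tnoheight}
If condition \textup{(d)} of Theorem A fails, then no integer bounds $\kappa_A$. Moreover, for every $k\geq1$ there are inequivalent cellular spaces with equivalent mapping algebras of height $k$.
\end{thm}

\begin{proof}
By Lemma \ref{lhom}(c), a cellular space $Z$ with $\kappa_A(Z)\leq s$ has $h^sQ(Z)=0$. So the first assertion follows from Proposition \ref{plarge}.

For the second, choose a cellular $Z$ with $h^{k+3}Q(Z)\neq0$, and apply Lemma \ref{ltwins} with $\Theta=\F_k$. The space $Z'$ is a colimit of objects of $\F_k$, so $h^{k+2}Q(Z')=0$. Therefore $h^{k+3}Q(Z_1)=0$. But $Q(Z)$ is a retract of $Q(Z_2)$, so $Z_1\not\simeq Z_2$.
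\end{proof}

Together with Theorem \ref{theight}, this proves Theorem A.

\end{document}
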